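# Small inertia limit of the stochastic Cucker–Smale particle system with Coulomb and Riesz repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Cucker–Smale particles on the $d$-dimensional torus with inertia $\epsilon$, additive noise and a non-constant communication weight. The particles repel through an untruncated logarithmic, Coulomb or Riesz potential of any order $0\le s<d$. We let $N\to\infty$ and $\epsilon\to0$ together, with $\epsilon\le N^{-2/d-\gamma}$. The empirical measure converges on every bounded time interval to the global smooth solution of a nonlocal equation with noise-induced drift. The convergence holds as a local law: with overwhelming probability it is uniform in space and time, down to scales just above the interparticle distance, with an error of almost Poisson size. The system has no uniform temperature, and the proof uses neither entropy nor modulated energy. A localized virial estimate controls the short-range forces, and a Lyapunov equation for the full friction matrix averages the velocities.

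## 1. Introduction

The Smoluchowski–Kramers approximation replaces a Langevin equation with small inertia by a first-order equation for the position. When the friction depends on the position, the limit acquires a noise-induced drift. Hottovy, McDaniel, Volpe and Wehr [12] identified this drift through a Lyapunov matrix equation. Singular forces have been treated for a fixed number of particles [8] and, at constant friction, for kinetic mean-field equations [6].

In models of flocking, part of the friction comes from the other individuals. The stochastic Cucker–Smale system is
$$
\begin{aligned}
dX_i&=V_i\,dt,\qquad i=1,\dots,N,\\
\epsilon\,dV_i&=\Big[-V_i+\frac1N\sum_j\phi(X_i-X_j)(V_j-V_i)-\frac1N\sum_{j\ne i}\nabla K(X_i-X_j)\Big]dt+\sigma\,dB_i .
\end{aligned}\tag{1.1}
$$
Here $\phi$ is the communication weight, $K$ is the interaction potential, $\sigma>0$, and the $B_i$ are independent Brownian motions.

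Without noise, Fetecau, Sun and Tan [10] took the small inertia limit of the kinetic equation. Carrillo and Choi [4] passed directly from the particles to the aggregation equation, for nearly monokinetic data and for Coulomb and Riesz potentials. With noise and constant $\phi$, the mean-field and small mass limits were studied in [23].

Huang, Lv and Wang [14] recently treated noise together with a non-constant $\phi$. They start from the McKean–Vlasov equation on $\mathbb R^d$, so that $N=\infty$, and assume that $\nabla K$ is Lipschitz. The density of their limiting process solves
$$
\partial_t\rho+\operatorname{div}J=0,\qquad
\lambda_\rho J-\rho\,(\phi*J)=-\rho\,\nabla K*\rho-\frac{\sigma^2}2\nabla\Big(\frac\rho{\lambda_\rho}\Big),\qquad \lambda_\rho=1+\phi*\rho
\tag{1.2}
$$
(see Remark 2.2). It is natural to ask whether the particles themselves obey (1.2), and whether they do so for the singular potentials of [4].

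The usual tools for singular mean-field limits do not answer this question. In the presence of noise, the modulated energy [21] has been used alone only below the Coulomb singularity [20]. From the Coulomb singularity on, one uses the modulated free energy [3, 5], which rests on a cancellation specific to gradient flows at a fixed temperature. In (1.1) the local temperature is $\sigma^2/(2\lambda_\rho(x))$, which varies in space, and the cancellation is lost. The recent mean-field limits for singular kinetic Fokker–Planck systems [9, 15] concern fixed inertia.

The contributions of this paper are the following.

**(1)** We derive (1.2) from (1.1), without cutoff, in every dimension and for the whole range $0\le s<d$ of repulsive logarithmic and Riesz potentials. The result holds on every bounded time interval, and we prove that (1.2) is globally well posed. To our knowledge, this is the first mean-field limit for Coulomb or super-Coulomb particles at a non-uniform temperature.

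**(2)** We prove a local law. In balls that contain only $N^\kappa$ particles, the particle density follows $\rho_t$ simultaneously at all places and times. Local laws are known for Coulomb and Riesz gases in equilibrium [1, 19] and for Dyson Brownian motion [13]. Nguyen and Serfaty [17] proved estimates in a norm of the same type for noiseless first-order systems with general forces. They reach arbitrary fixed times below the Coulomb singularity, and at that singularity when $d\le2$; otherwise they reach short times. For Brownian particles with Coulomb or super-Coulomb repulsion in dimension $d\ge2$, our local law appears to be new even when $\phi=0$.

**(3)** The method is to work at a scale $\ell$ just above $N^{-1/d}$. Each particle then has only $n=N^\kappa$ neighbours, and losses of powers of $n$ are harmless. A crude virial estimate shows that the forces between neighbours produce a negligible stress. The remaining forces are of lower order than the diffusion. The virial functional is a localized version of the interaction Morawetz functional [7], and is related to the Lyapunov function of Lu and Mattingly [16]. The velocity correctors are those of [12], with bounds uniform in $N$. Testing an empirical measure against a heat kernel is a standard device for moderately interacting particles; see [18].

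We assume $\epsilon\le N^{-2/d-\gamma}$ for some $\gamma>0$. This says that the mean free path $\sqrt\epsilon$ is shorter than the interparticle distance. There is no lower bound on $\epsilon$. We do not treat the complementary range $\epsilon\gtrsim N^{-2/d}$, which the noiseless theorem of [4] does cover. We also work on the torus with smooth $\phi$, and our results concern the empirical measure rather than individual paths.

Section 2 states the results. Section 3 constructs the correction and proves the local energy and virial estimates. Section 4 contains the averaging lemma and the proof of the local law. The appendices treat the friction matrix and equation (1.2).

## 2. Preliminaries and main results

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge1$, and let $|x|$ be the distance to the origin. We write $\langle m,f\rangle=\int f\,dm$, and $p_\tau$ for the kernel of $e^{\tau\Delta}$ on $\mathbb T^d$. The empirical measure of $X_1(t),\dots,X_N(t)$ is denoted by $\mu_t$. For a probability measure $m$, set
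$$
\lambda_m=1+\phi*m,\qquad \theta_m=1/\lambda_m,\qquad A_m\psi=\lambda_m\psi-\phi*(\psi m).
$$
We make three assumptions.

**(A1)** $\phi\in C^\infty(\mathbb T^d)$ is even and nonnegative.

**(A2)** $K\in C^\infty(\mathbb T^d\setminus\{0\})$ is even. For some $0\le s<d$ and $c_K>0$, the function $K-c_Kg_s$ extends smoothly to the origin. Here $g_s=|x|^{-s}/s$ for $s>0$, and $g_0=-\log|x|$.

**(A3)** $\rho_0\in C^\infty(\mathbb T^d)$ is a probability density.

The periodic Coulomb potential has $s=d-2$. The energy $\frac\epsilon2\sum|V_i|^2+\frac1N\sum_{i<j}K(X_i-X_j)$ is bounded below and diverges at collisions, and its drift is bounded above. Hence (1.1) has a unique global collision-free solution whenever the initial positions are distinct. We measure the initial data by
$$
\mathcal E_N=1+\max_i\epsilon|V_i(0)|^2+\frac1N\max_{i\ne j}K\big(X_i(0)-X_j(0)\big)_+ .
$$

**Theorem 2.1.** *Under* (A1)–(A3), *equation* (1.2) *has a unique solution $\rho\in C^\infty([0,\infty)\times\mathbb T^d)$ with initial value $\rho_0$ such that every $\rho_t$ is a probability density.*

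**Theorem 2.2.** *Assume* (A1)–(A3). *Let $T>0$, $\gamma\in(0,1)$ and $\alpha\in(0,1/2)$. There is $\kappa_0=\kappa_0(d,s,\gamma)>0$ such that, for each $\kappa\in(0,\kappa_0]$, there are $C,c,N_0>0$ with the following property. Let $N\ge N_0$ and set*
$$n=N^\kappa,\qquad \ell=(n/N)^{1/d}.$$
*Suppose that $\epsilon>0$ and the deterministic initial data satisfy*
$$
\epsilon\,\mathcal E_N\le N^{-2/d-\gamma},\qquad \|p_{\ell^2}*(\mu_0-\rho_0)\|_\infty\le n^{-\alpha}.\tag{2.1}
$$
*Then*
$$
\mathbb P\Big(\sup_{0\le t\le T}\|p_{\ell^2}*(\mu_t-\rho_t)\|_\infty\le Cn^{-\alpha}\Big)\ge1-\exp(-N^c).\tag{2.2}
$$
*The constants $C,c,N_0$ do not depend on $\epsilon$ or on the initial configuration.*

No such estimate can hold below the scale $N^{-1/d}$. For independent particles, the error at scale $\ell$ is already of order at least $n^{-1/2}$ at time zero.

**Corollary 2.3.** (i) *On the event in* (2.2), *for all $t\le T$ and all balls $\mathsf B$ of radius $r\in[\ell,1/2]$,*
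$$
\mathbb W_1(\mu_t,\rho_t)\le Cn^{-\alpha},\qquad|\mu_t(\mathsf B)-\rho_t(\mathsf B)|\le Cr^d\,(n^{-\alpha}+\ell/r).
$$
(ii) *Let the $X_i(0)$ be independent with density $\rho_0$. Suppose that $\max_i\epsilon|V_i(0)|^2\le N^{\gamma/4}$ with probability tending to one, and that*
$$\epsilon\le N^{-2/d-(2s/d-1)_+-\gamma}.$$
*Then $\sup_{t\le T}\mathbb W_1(\mu_t,\rho_t)\to0$ in probability. If the initial data are exchangeable, the law of $(X_1(t),\dots,X_j(t))$ converges to $\rho_t^{\otimes j}$ for each fixed $j$.*

For Coulomb forces in dimensions $2$, $3$ and $4$, the condition on $\epsilon$ in (ii) is simply $\epsilon\le N^{-2/d-\gamma}$.

**Remark 2.1.** For every $s<d$ there are admissible data with $\mathcal E_N=O(1)$. Take a typical independent sample, with zero velocities. Move each point by at most $\ell/n$ to its own site of a lattice of mesh comparable to $\ell/n^2$. This is possible because balls of radius $\ell$ contain $O(n)$ points, and it changes the norm in (2.1) by $O(1/n)$.

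Also, (2.2) is uniform as $\epsilon\downarrow0$ at fixed $N$. It therefore passes to any limit in law of the position processes.

**Remark 2.2.** With $\psi=A_\rho^{-1}\nabla f$, the weak form of (1.2) is
$$
\frac d{dt}\langle\rho,f\rangle=\frac{\sigma^2}2\langle\rho,\theta_\rho\operatorname{div}\psi\rangle-\frac12\iint\big(\psi(x)-\psi(x')\big)\cdot\nabla K(x-x')\,\rho(dx)\rho(dx')\tag{2.3}
$$
(see Appendix B). Expand $A_\rho^{-1}$ in its Neumann series. Its kernels $\prod_j\phi(x_j-x_{j+1})/\prod_j\lambda_\rho(x_j)$ are invariant under reversal of the variables. It follows that the first term in (2.3) equals $\langle\rho,\frac{\sigma^2}2\theta_\rho^2\Delta f+\overline{\mathcal Q}_\rho\cdot\nabla f\rangle$, where $\overline{\mathcal Q}_\rho$ is the noise-induced drift of [14].

**Conventions.** We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of $N$, $\epsilon$, the configuration and the space-time point considered. Throughout, $N$ is large. An event has *overwhelming probability* if its complement has probability at most $\exp(-N^c)$ for some $c>0$. We use the standard bound, valid for continuous local martingales with $M_0=0$ and for $a,b>0$,
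$$
\mathbb P\big(\sup_t\,(M_t-\tfrac a2\langle M\rangle_t)\ge b\big)\le e^{-ab}.\tag{2.4}
$$
It will be applied to a number of martingales that is polynomial in $N$.

Rescaling time by $\sigma^2/2$ changes $\epsilon$ and $K$ only by constant factors. After lowering $\gamma$ slightly, we may therefore take $\sigma=\sqrt2$.

Fix $\vartheta\in((s+1-d)_+,1)$. Then fix $c_0\in(0,\vartheta]$ so small that
$$
q:=s+1-\vartheta+c_0<d,\qquad \beta:=\tfrac12(1+\vartheta+c_0)<1 .
$$
Choose $\kappa_0$ so that, for all $\kappa\le\kappa_0$,
$$
16\kappa\le\gamma,\qquad \ell^{d-s}\le n^{-6(s+1)},\qquad \ell^{c_0}\le n^{-1}.\tag{2.5}
$$

## 3. The global correction and local estimates

### 3.1. The global correction

Put $\delta=\sqrt\epsilon$, $x_i=X_i$, $y_i=\delta V_i$, $x_{ij}=x_i-x_j$ and $k=-\nabla K$. Then (1.1) becomes
$$
dx=\delta^{-1}y\,dt,\qquad dy=\delta^{-1}F\,dt-\delta^{-2}\Gamma y\,dt+\sqrt2\,\delta^{-1}dB,
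$$
where
$$
F_i=\frac1N\sum_{j\ne i}k(x_{ij}),\qquad(\Gamma y)_i=y_i+\frac1N\sum_j\phi(x_{ij})(y_i-y_j).
$$
The matrix $\Gamma$ is symmetric and $\Gamma\ge I$. It represents $A_\mu$ acting on values at the particles.

**Lemma 3.1.** *Let $m$ be a probability measure and $h$ a continuous vector field. Then $A_m\psi=h$ has a unique continuous solution, and*
$$
\psi=\theta_mh+b,\qquad\|b\|_{C^j}\le C_j\langle m,|h|\rangle .
$$
*In particular, $(\Gamma^{-1}\xi)_i=\theta_\mu(x_i)\xi_i+b(x_i)$ with $\|b\|_{C^1}\lesssim N^{-1}\sum_j|\xi_j|$.*

*Proof.* The map $\psi\mapsto\theta_m\,\phi*(\psi m)$ is a contraction in the supremum norm. Integrate the inequality $\lambda_m|\psi|\le|h|+\phi*(|\psi|m)$ against $m$. Since $\phi$ is even, this gives $\langle m,|\psi|\rangle\le\langle m,|h|\rangle$. Finally, $b=\theta_m\,\phi*(\psi m)$. ∎

For a function $\Phi(t,x_1,\dots,x_N)$ that is smooth away from collisions, set $\Psi=\Gamma^{-1}\nabla\Phi$ and $\mathsf H=D_x\Psi$. In Itô's formula for $\Phi+\delta\Psi\cdot y$, the terms of order $\delta^{-1}$ cancel:
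$$
d(\Phi+\delta\Psi\cdot y)=\big[\partial_t\Phi+\delta\,\partial_t\Psi\cdot y+y\cdot\mathsf Hy+\Psi\cdot F\big]dt+\sqrt2\,\Psi\cdot dB.\tag{3.1}
$$
Differentiating $\Gamma\Psi=\nabla\Phi$ gives
$$
\mathsf H=\Gamma^{-1}\big(D^2\Phi-\mathsf C(\Psi)\big),\qquad\text{where }\ \mathsf C(\xi)v:=(D_x\Gamma[v])\,\xi.\tag{3.2}
$$

We estimate matrices as follows. A *weight* is a positive vector $W\in\mathbb R^N$ with $N^{-1}\sum_jW_j\lesssim\min_iW_i$. For a matrix $\mathsf A$ with $d\times d$ blocks $\mathsf A_{ij}$, we write $\mathsf A\in\mathfrak M(W)$ if
$$
|\mathsf A_{ij}|\lesssim W_i\mathbf 1_{i=j}+\frac{W_i+W_j}N .
$$
Lemma A.1 collects the rules for these classes.

### 3.2. Splitting of the force and the stopping time

Set
$$\nu_t=\mu_t-\rho_t,\qquad D(t)=\|p_{\ell^2}*\nu_t\|_\infty .$$
Call a positive function $G$ *tempered* if $G(x+v)\lesssim(1+|v|/\ell)^mG(x)$ for a fixed exponent $m$. Sums and products of tempered functions are tempered.

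**Lemma 3.2.** *Let $t\le T$ and $D(t)\le1$. Then every ball of radius $3\ell$ contains $O(n)$ particles, and $\langle\mu,G\rangle\lesssim\int G$ for every tempered $G$. If $h\in C^1$ and $|\nabla h|\le G$ with $G$ tempered, then*
$$
|\langle\nu,h\rangle|\lesssim D\int|h|+\ell\int G.\tag{3.3}
$$

*Proof.* We have $p_{\ell^2}*\mu\le1+\|\rho\|_\infty$, and $p_{\ell^2}\gtrsim\ell^{-d}$ on $B(0,3\ell)$. This gives the first claim. The second follows from $G(x)\lesssim\ell^{-d}\int_{B(x,\ell)}G$ and Fubini's theorem. For (3.3), write $h=p_{\ell^2}*h+(h-p_{\ell^2}*h)$ and note that $|h-p_{\ell^2}*h|\lesssim\ell G$. ∎

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Split $k=k^{\rm near}+k^{\rm far}$, where
$$
k^{\rm near}(x)=c_K\,\zeta(|x|/\ell)\frac x{|x|^{s+2}}=-\nabla g^\ell(x),\qquad g^\ell(x)=c_K\int_{|x|}^\infty\zeta(r/\ell)\frac{dr}{r^{s+1}} .
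$$
The kernel $k^{\rm far}$ is smooth and odd, and
$$
|\nabla^jk^{\rm far}(x)|\lesssim(|x|+\ell)^{-s-1-j},\qquad j=0,1.\tag{3.4}
$$
Split $F=F^{\rm near}+F^{\rm far}$ accordingly. With $k_{ij}=k^{\rm near}(x_{ij})$, define
$$
U_i=\frac1N\sum_{j\ne i}g^\ell(x_{ij}),\qquad P_i=\frac1N\sum_{j\ne i}|x_{ij}||k_{ij}|,\qquad Q_i=\frac\ell N\sum_{j\ne i}|k_{ij}| .
$$
These measure the short-range energy, stress and force at particle $i$. Set
$$
\omega=n^{-3},\qquad Y=\omega\ell/\delta .
$$
By (2.1) and (2.5), $\ell^2/\delta^2\ge n^{16}\mathcal E_N$. Hence
$$
\delta Y=\omega\ell,\qquad Y^2\ge n^{10}\mathcal E_N.\tag{3.5}
$$

**Lemma 3.3.** *If $D\le1$, then*
$$
\ell|F_i^{\rm far}|\lesssim1,\qquad P_i\lesssim U_i+1,\qquad U_i+P_i\lesssim\omega\,(Q_i+1).
$$

*Proof.* The first bound follows from (3.4), Lemma 3.2 and $s<d$. The second follows from $|x||k^{\rm near}|\lesssim g^\ell+\ell^{-s}$, since a particle has $O(n)$ neighbours and $n\ell^{-s}/N=\ell^{d-s}$.

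For the third, the monotonicity of $\zeta$ gives
$$g^\ell+|x||k^{\rm near}|\le3(\ell|x|)^{1/2}|k^{\rm near}| .$$
The right side is at most $3\omega\ell|k^{\rm near}|$ if $|x|\le\omega^2\ell$, and is $O(\omega^{-2s-1}\ell^{-s})$ otherwise. Pairs of the second kind therefore contribute $O(\omega^{-2s-1}\ell^{d-s})$, which is $O(\omega)$ by (2.5). ∎

Define the localizing function
$$
w=w^0+C_*\ell^d,\qquad w^0(x)=\Big(1+\ell^{-2}\sum_{a=1}^d\sin^2(\pi x^a)\Big)^{-d}.
$$
It is tempered, $w\le2$, and $|\nabla^jw|\lesssim\ell^{-j}w$ for $j=1,2$. For a centre $z\in\mathbb T^d$, write $w_i=w(x_i-z)$ and $w_i^0=w^0(x_i-z)$. If $D\le1$, then $\sum_iw_i\lesssim n$ and $(w_i)$ is a weight. We fix the constant $C_*\ge1$ so large that $D\le1$ implies $C_*\ell^d\ge\|\phi\|_\infty N^{-1}\sum_iw^0_i$.

Put
$$
\mathcal K_z=\sum_iw_i|y_i|^2,\qquad\mathcal U_z=\sum_iw_iU_i,\qquad\mathcal P_z=\sum_iw_iP_i,\qquad\mathcal Q_z=\sum_iw_iQ_i,
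$$
and let $E_z=\frac12(\mathcal K_z+\mathcal U_z)$ be the local energy. Let $\mathcal Z\subset\mathbb T^d$ and $\mathcal T\subset[0,T]$ be grids of mesh at most $N^{-4}$ and of polynomial size, with $0,T\in\mathcal T$. Define
$$
T_*=T\wedge\inf\Big\{t:\ D(t)\ge n^{-2\alpha/3}\ \text{ or }\ \max_{z\in\mathcal Z}E_z(t)\ge Y^2\Big\}.
$$
Since $g^\ell\le K+C$, we have
$$E_z(0)\lesssim n^2\mathcal E_N\le n^{-8}Y^2 .$$
Thus $T_*>0$. Up to time $T_*$, Lemmas 3.2 and 3.3 apply, and
$$
|y_i|^2+U_i\lesssim Y^2\qquad\text{for all }i.\tag{3.6}
$$
All processes and martingales below are considered up to $T_*$.

### 3.3. Energy and virial estimates

Fix $z\in\mathcal Z$, and drop it from the notation. For $t_0\in\mathcal T$, let $I=[t_0,t_0+\ell^2]\cap[0,T_*]$.

**Lemma 3.4.** *Let $\chi$ be a deterministic $C^1$ function with values in $[0,1]$ on $[t_0,t_1]$. With probability at least $1-e^{-n}$, for all $t\in[t_0,t_1\wedge T_*]$,*
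$$
\chi E\Big|_{t_0}^t+\frac1{8\delta^2}\int_{t_0}^t\chi\mathcal K\le\int_{t_0}^t\chi'E+\frac C{\delta^2}\int_{t_0}^t(n+\omega^2\mathcal U)+16n.\tag{3.7}
$$

*Proof.* Itô's formula gives
$$
\delta^2dE=\Big[-\sum_iw_i\,y_i\cdot(\Gamma y)_i+d\sum_iw_i+\delta\mathcal R\Big]dt+\delta^2dM,
$$
where $d\langle M\rangle\le4\delta^{-2}\mathcal K\,dt$ and
$$
\mathcal R=\frac12\sum_i(\nabla w_i\cdot y_i)(|y_i|^2+U_i)+\frac1{2N}\sum_{i<j}(w_i-w_j)\,k_{ij}\cdot(y_i+y_j)+\sum_iw_i\,y_i\cdot F_i^{\rm far}.
$$
Use $y_i\cdot(y_i-y_j)\ge-\frac12|y_j|^2$ for the part $w^0$ of $w$, and $\Gamma\ge I$ for the constant part. By the choice of $C_*$,
$$
\sum_iw_i\,y_i\cdot(\Gamma y)_i\ge\sum_iw_i^0|y_i|^2+\frac{C_*\ell^d}2\sum_i|y_i|^2\ge\frac12\mathcal K .
$$
Lemma 3.3 gives $|\mathcal R|\lesssim\ell^{-1}\sum_iw_i|y_i|(|y_i|^2+U_i+1)$. By (3.5), (3.6) and Young's inequality,
$$
\delta|\mathcal R|\le\Big(C\omega+\frac18\Big)\mathcal K+C\frac{\delta^2}{\ell^2}\sum_iw_i(U_i^2+1)\le\frac14\mathcal K+C\omega^2\mathcal U+Cn .
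$$
Multiply by $\chi$ and integrate. Finally, apply (2.4) to $\int\chi\,dM$ with $a=1/16$ and $b=16n$. ∎

The next lemma is where the repulsion controls close encounters.

**Lemma 3.5.** *With overwhelming probability,*
$$
\int_I\mathcal Q\lesssim n^2\ell^2+n\int_I(\mathcal K+\mathcal P).\tag{3.8}
$$

*Proof.* Let $a(x)=|x|\,\zeta(|x|/2\ell)$. This function equals $|x|$ for $|x|\le\ell$ and vanishes for $|x|\ge2\ell$. It satisfies $|D^2a|\lesssim|x|^{-1}$ away from the origin, and $D^2a\ge-C/\ell$ as a distribution. We apply (3.1) to
$$
\Phi=\sum_{i<j}(w_i+w_j)\,a(x_{ij}).
$$
We have $\nabla_i\Phi=\sum_{j\ne i}\nabla a_j(x_i)$, where $a_j(x)=(w(x-z)+w_j)\,a(x-x_j)$. By Lemmas 3.2 and A.1,
$$
|\nabla_i\Phi|+|\Psi_i|\lesssim nw_i,\qquad|\Phi|+\delta|\Psi\cdot y|\lesssim n^2\ell .
$$
The martingale in (3.1) has quadratic variation $O(n^3\ell^2)$ on $I$. By (2.4), it is $O(n^2\ell)$ outside an event of probability $2e^{-n}$.

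*The force term.* Lemma 3.3 gives $|\Psi\cdot F^{\rm far}|\lesssim n^2/\ell$. For the near part, consider a pair with $|x_{ij}|\le\ell$ and put $e=x_{ij}/|x_{ij}|$. The pair itself contributes
$$
e\cdot\big(\nabla a_j(x_i)-\nabla a_i(x_j)\big)\ge2(w_i+w_j)-Cw_i|x_{ij}|/\ell .
$$
For a third particle $l$, we have $D^2a_l\ge-Cw_l/\ell$ as a distribution. Hence
$$
e\cdot\big(\nabla a_l(x_i)-\nabla a_l(x_j)\big)\ge-Cw_i|x_{ij}|/\ell ,
$$
and the left side vanishes unless $|x_{il}|\le3\ell$. There are $O(n)$ such particles. Lemma 3.1 gives
$$
\Psi_i-\Psi_j=\theta_\mu(x_i)(\nabla_i\Phi-\nabla_j\Phi)+O(nw_i|x_{ij}|).
$$
Therefore $e\cdot(\Psi_i-\Psi_j)\ge cw_i-Cnw_i|x_{ij}|/\ell$. Since $k_{ij}=|k_{ij}|e$,
$$
\Psi\cdot F^{\rm near}=\frac1N\sum_{i<j}k_{ij}\cdot(\Psi_i-\Psi_j)\ge\frac{c\,\mathcal Q-Cn\mathcal P}\ell .
$$

*The kinetic term.* Let $\tilde y=\Gamma^{-1}y$ and $\bar y=N^{-1}\sum_j|y_j|$. We have $\Gamma^{-1}\mathsf C(\Psi)\in\mathfrak M(nw)$, so (3.2) gives
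$$y\cdot\mathsf Hy=\tilde y\cdot D^2\Phi\,y+O(n\mathcal K).$$
By Lemma 3.1, $|\tilde y_i|\lesssim|y_i|+\bar y$ and
$$
\tilde y_i-\tilde y_j=\theta_\mu(x_i)(y_i-y_j)+O\big(|x_{ij}|(|y_j|+\bar y)\big).
$$
The two bounds on $D^2a$ now give
$$
(\tilde y_i-\tilde y_j)\cdot D^2a(x_{ij})(y_i-y_j)\ge-C\ell^{-1}(|y_i|^2+|y_j|^2+\bar y^2).
$$
The terms of $\tilde y\cdot D^2\Phi\,y$ in which a derivative falls on $w$ obey the same bound, multiplied by $w_i$. Sum over the pairs with $|x_{ij}|\le2\ell$, and use $n\bar y^2\le\ell^d\sum_j|y_j|^2\le\mathcal K$. We obtain $y\cdot\mathsf Hy\ge-Cn\mathcal K/\ell$.

Integrating (3.1) over $I$ and multiplying by $\ell$ proves (3.8). ∎

**Proposition 3.6.** *With overwhelming probability, for all $z\in\mathcal Z$ and $t_0\in\mathcal T$,*
$$
\int_I\mathcal K_z\lesssim n\ell^2,\qquad\int_I\mathcal Q_z\lesssim n^2\ell^2,\qquad\sup_{t\le T_*}E_z(t)\lesssim Y^2/n.\tag{3.9}
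$$

*Proof.* Take $\chi=1$ in (3.7). Since $\delta^2E\le\omega^2\ell^2$ and $\delta\le\ell$,
$$
\int_I\mathcal K\lesssim n\ell^2+\omega^2\int_I\mathcal U .
$$
Lemma 3.3 gives $\mathcal U+\mathcal P\lesssim\omega(\mathcal Q+n)$. Inserting both bounds in (3.8), we find
$$\int_I\mathcal Q\lesssim n^2\ell^2+n\omega\int_I\mathcal Q .$$
The integral is finite because there are no collisions, and $n\omega\to0$. This proves the first two estimates, and also $\int_I\mathcal U\lesssim\ell^2/n$.

For the third, put $h=\ell^2n^{-8}$, so that $h\ge N^{-4}$. If $2h\le t\le T_*$, choose $t_0\in\mathcal T$ with $h\le t-t_0\le2h$. Apply (3.7) on $[t_0,t_0+2h]$ with $\chi(u)=(u-t_0)/2h$. By (3.5),
$$
E(t)\lesssim\frac{n\ell^2}h+\frac1{\delta^2}\Big(nh+\frac{\omega^2\ell^2}n\Big)+n\lesssim n^9+\frac{Y^2}n\lesssim\frac{Y^2}n .
$$
If $t\le2h$, use $t_0=0$, $\chi=1$ and the bound on $E(0)$. ∎

## 4. Smoluchowski–Kramers approximation

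Fix $(t,z)\in\mathcal T\times\mathcal Z$. For $0\le u\le t$, set
$$
\tau=\ell^2+t-u,\qquad\Theta=\theta_{\rho_t}(z)^2,\qquad f_u(x)=p_{\ell^2+\Theta(t-u)}(x-z).
$$
Thus $\partial_uf=-\Theta\Delta f$. Define the tempered functions
$$
G(x)=1+\tau^{-d/2}\big(1+|x-z|^2/\tau\big)^{-d},\qquad W^{(j)}=\tau^{-j/2}G .
$$
They satisfy $\int G\lesssim1$, $\int G^2\lesssim\tau^{-d/2}$ and
$$
\big(1+|x-z|/\sqrt\tau\big)|\nabla^jf|\lesssim W^{(j)},\qquad0\le j\le4.\tag{4.1}
$$
Up to time $T_*$, the values $W_i^{(j)}=W^{(j)}(x_i)$ form a weight. For $m=\mu_u$ or $m=\rho_u$, Lemmas 3.1 and 3.2 give
$$
\psi_m:=A_m^{-1}\nabla f=\theta_m\nabla f+b_m,\qquad\|b_m\|_{C^2}\lesssim\tau^{-1/2},\qquad|\nabla^j\psi_m|\lesssim W^{(j+1)}\quad(j\le2).\tag{4.2}
$$
The averaged generator, with the short-range force removed, is
$$
\mathcal G(m)=\langle m,\theta_m\operatorname{div}\psi_m\rangle+\frac12\iint\big(\psi_m(x)-\psi_m(x')\big)\cdot k^{\rm far}(x-x')\,m(dx)m(dx').
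$$

### 4.1. The averaging lemma

**Lemma 4.1.** *With overwhelming probability, for all $(t,z)\in\mathcal T\times\mathcal Z$, all $t'\le t\wedge T_*$, and both $m=\mu$ and $m=\rho$,*
$$
\Big|\langle m_{t'},f_{t'}\rangle-\langle m_0,f_0\rangle-\int_0^{t'}\big[\langle m_u,\partial_uf_u\rangle+\mathcal G(m_u)\big]du\Big|\lesssim n^{-\alpha}.
$$

*Proof.* For $m=\rho$, use (2.3). The omitted short-range term is $O(\ell^{d-s}/\tau)$, and its integral is $O(\ell^{d-s}\log N)$. We now treat $m=\mu$.

*Step 1: the correctors.* Apply (3.1) to $\Phi=N^{-1}\sum_if_u(x_i)$, for which $\Psi_i=\psi_\mu(x_i)/N$. Let $\mathsf M$ solve the Lyapunov equation
$$
\Gamma\mathsf M+\mathsf M\Gamma=\mathsf H^{\rm sym}:=\tfrac12(\mathsf H+\mathsf H^\top).
$$
Write a dot for the derivative in $x$ in the direction $y$. Differentiating (3.2) and the Lyapunov equation gives
$$
\begin{aligned}
\dot{\mathsf H}&=\Gamma^{-1}\big(D^3\Phi[y]-\dot{\mathsf C}(\Psi)-\mathsf C(\mathsf Hy)-\dot\Gamma\mathsf H\big),\\
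\Gamma\dot{\mathsf M}+\dot{\mathsf M}\Gamma&=\dot{\mathsf H}^{\rm sym}-\dot\Gamma\mathsf M-\mathsf M\dot\Gamma .
\end{aligned}
$$
The derivative $\partial_u$ acts only on $f$. By (3.6), (4.1) and Lemma A.1, we have $N|\partial_u\Psi_i|\lesssim W_i^{(3)}$ and
$$
N\mathsf H,\ N\mathsf M\in\mathfrak M(W^{(2)}),\qquad N\dot{\mathsf M}\in\mathfrak M(YW^{(3)}),\qquad N\partial_u\mathsf M\in\mathfrak M(W^{(4)}).\tag{4.3}
$$
Set $Z=\Phi+\delta\Psi\cdot y+\delta^2y\cdot\mathsf My$. The drift of the last term contains $-y\cdot\mathsf Hy+2\operatorname{tr}\mathsf M$, and $2\operatorname{tr}\mathsf M=\operatorname{tr}(\mathsf H\Gamma^{-1})$. Hence
$$
dZ=\big[\partial_u\Phi+\operatorname{tr}(\mathsf H\Gamma^{-1})+\Psi\cdot F+\mathcal R'\big]du+\sqrt2\,(\Psi+2\delta\mathsf My)\cdot dB,\tag{4.4}
$$
where
$$
\mathcal R'=\delta\,\partial_u\Psi\cdot y+2\delta\,F\cdot\mathsf My+\delta\,y\cdot\dot{\mathsf M}y+\delta^2y\cdot\partial_u\mathsf M\,y .
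$$
Recall that $\delta Y=\omega\ell\le\omega\sqrt\tau$ and $\ell|F_i|\lesssim1+Q_i$. It follows from (4.3) that
$$
|Z-\Phi|\lesssim\omega,\qquad|\mathcal R'|\lesssim\frac\omega\tau\,\Sigma,\qquad\Sigma:=\frac1N\sum_iG(x_i)\big(1+|y_i|^2+Q_i\big).
$$

*Step 2: identification of the drift.* We have $N\Psi_i=\psi_\mu(x_i)$, where
$$\psi_\mu(x)=\theta_\mu(x)\Big(\nabla f(x)+\sum_j\phi(x-x_j)\Psi_j\Big).$$
Differentiate this expression in $x_i$ with $x$ held fixed, and then put $x=x_i$. The result is $O(W_i^{(2)}/N)$, because $\partial_{x_i}\theta_\mu=O(1/N)$ and $|\Psi_i|+\sum_j|\mathsf H_{ji}|\lesssim W_i^{(2)}/N$. Therefore
$$N\mathsf H_{ii}=\nabla\psi_\mu(x_i)+O(W_i^{(2)}/N).$$
By Lemma A.1(b),
$$
\operatorname{tr}(\mathsf H\Gamma^{-1})=\langle\mu,\theta_\mu\operatorname{div}\psi_\mu\rangle+O\big(1/(N\tau)\big).
$$
Since $k$ is odd, $\Psi\cdot F^{\rm far}$ is exactly the second term of $\mathcal G(\mu)$. By (4.2) and Lemma 3.3,
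$$
|\Psi\cdot F^{\rm near}|\le\frac1{2N^2}\sum_{i\ne j}|\psi_\mu(x_i)-\psi_\mu(x_j)|\,|k_{ij}|\lesssim\frac1{N\tau}\sum_iG(x_i)P_i\lesssim\frac\omega\tau\,\Sigma .
$$

*Step 3: the errors.* Cover $[0,t\wedge T_*]$, with bounded overlap, by intervals $I$ as in Section 3.3, restricted to $u\le t$. On each of them, $\tau$ and $G$ vary in time only by bounded factors. Moreover,
$$
G(x)\lesssim\ell^{-d}\int G(z')\,w(x-z')\,dz'.
$$
Since $w$ is tempered, the first two bounds in (3.9) extend to every centre $z'$. Hence
$$\int_I\Sigma\lesssim\frac{n^2\ell^2}{N\ell^d}=n\ell^2 .$$
Summing over the intervals gives
$$
\int_0^{t\wedge T_*}\frac{\omega\Sigma+1/N}\tau\,du\lesssim\Big(\omega n+\frac1N\Big)\log N\lesssim\frac1n .
$$
Finally, $N|\Psi_i+2\delta(\mathsf My)_i|\lesssim W_i^{(1)}$. The quadratic variation of the martingale in (4.4) is thus bounded by
$$
\frac CN\int_0^t\tau^{-1-d/2}du\lesssim\frac1{N\ell^d}=\frac1n .
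$$
By (2.4), this martingale stays below $n^{-\alpha}$ in absolute value, outside an event of probability $2\exp(-cn^{1-2\alpha})$. ∎

### 4.2. Stability of the averaged generator

**Lemma 4.2.** *For $u\le T_*$ with $u<t$, and with $D=D(u)$,*
$$
\big|\langle\nu,\partial_uf\rangle+\mathcal G(\mu)-\mathcal G(\rho)\big|\lesssim\tau^{-\beta}(D+\ell^{c_0})+(D+\ell)\min\Big(\frac D{t-u},\frac1{\ell^2}\Big).
$$

*Proof.* Put $D_\tau=D+\ell\tau^{-1/2}$. By (3.3) and (4.2),
$$
\|\phi*\nu\|_{C^1}+\|\theta_\mu-\theta_\rho\|_{C^1}\lesssim D+\ell,\qquad\|\phi*(\psi_\rho\nu)\|_{C^1}\lesssim\tau^{-1/2}D_\tau .
$$
We have
$$A_\mu(\psi_\mu-\psi_\rho)=-(\phi*\nu)\psi_\rho+\phi*(\psi_\rho\nu),\qquad\theta_\mu-\theta_\rho=-\theta_\mu\theta_\rho\,\phi*\nu .$$
Lemma 3.1 therefore gives
$$
\psi_\mu-\psi_\rho=(\theta_\mu-\theta_\rho)\nabla f+\tilde b,\qquad\|\tilde b\|_{C^1}\lesssim\tau^{-1/2}D_\tau.\tag{4.5}
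$$

*The pressure terms.* Their contribution is $\langle\nu,h_1\rangle+\langle\mu,h_2\rangle$, where
$$
h_1=\theta_\rho\operatorname{div}\psi_\rho-\Theta\Delta f,\qquad h_2=\theta_\mu\operatorname{div}\psi_\mu-\theta_\rho\operatorname{div}\psi_\rho .
$$
Since $\rho$ is smooth, $|\theta_{\rho_u}(x)^2-\Theta|\lesssim|x-z|+\sqrt\tau$. By (4.1) and (4.2), $|h_1|\lesssim W^{(1)}$ and $|\nabla h_1|\lesssim W^{(2)}$. Thus (3.3) gives $|\langle\nu,h_1\rangle|\lesssim\tau^{-1/2}D_\tau$.

Next, (4.1) and (4.5) give
$$
h_2=(\theta_\mu^2-\theta_\rho^2)(z)\,\Delta f+O(D_\tau W^{(1)}).
$$
We estimate $\langle\mu,\Delta f\rangle$ in two parts. First, $\langle\rho,\Delta f\rangle=\langle\Delta\rho,f\rangle=O(1)$. Second, $|\langle\nu,\Delta f\rangle|\lesssim\ell^{-2}$ by Lemma 3.2, while the semigroup property gives
$$
|\langle\nu,\Delta f\rangle|\le\|\Delta p_{\Theta(t-u)}\|_{L^1}\,D\lesssim\frac D{t-u}.
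$$
Hence
$$
|\langle\mu,h_2\rangle|\lesssim\tau^{-1/2}D_\tau+(D+\ell)\min\big(D/(t-u),\,\ell^{-2}\big).
$$

*The force terms.* For a vector field $\psi$, define the symmetric kernel
$$L_\psi(x,x')=(\psi(x)-\psi(x'))\cdot k^{\rm far}(x-x').$$
Suppose that $|\psi|\lesssim W^{(1)}$ and $|\nabla\psi|\lesssim W^{(2)}$. Put $r=|x-x'|+\ell$, $\beta_0=(1+\vartheta)/2$ and $G^+=G(x)+G(x')$. Then
$$
|\psi(x)-\psi(x')|\lesssim\tau^{-1/2}G^+\min\big(1,|x-x'|/\sqrt\tau\big)\lesssim\tau^{-\beta_0}G^+r^\vartheta .
$$
Combine this with (3.4), the inequality $\ell\tau^{-1}\le\tau^{-\beta_0}\ell^\vartheta$, and $c_0\le\vartheta$. We obtain
$$
|L_\psi|\lesssim\tau^{-\beta_0}G^+r^{-q},\qquad\ell\,|\nabla_xL_\psi|\lesssim\ell^{c_0}\tau^{-\beta_0}G^+r^{-q}.\tag{4.6}
$$
The function $G^+r^{-q}$ is tempered in each variable. Since $q<d$, Lemma 3.2 shows that its double integral is $O(1)$ when each of the two measures is $\mu$, $\rho$ or Lebesgue measure.

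Twice the difference of the force terms equals
$$
\iint L_{\psi_\mu-\psi_\rho}\,\mu(dx)\mu(dx')+\iint L_{\psi_\rho}\,\nu(dx)(\mu+\rho)(dx').
$$
By (4.5), estimate (4.6) applies to $(\psi_\mu-\psi_\rho)/D_\tau$. So the first integral is $O(\tau^{-\beta_0}D_\tau)$. In the second, apply (3.3) in the variable $x$ and then integrate in $x'$. This gives $O(\tau^{-\beta_0}(D+\ell^{c_0}))$.

The lemma follows because $D_\tau\le D+\ell^{c_0}\tau^{-c_0/2}$ and $\beta=\beta_0+c_0/2$. ∎

### 4.3. Proof of the main results

**Proof of Theorem 2.2.** We work on the event where Proposition 3.6 and Lemma 4.1 hold. Subtract the two estimates of Lemma 4.1 and apply Lemma 4.2.

The initial term satisfies $|\langle\nu_0,f_0\rangle|\le D(0)\le n^{-\alpha}$ by the semigroup property. Up to $T_*$ we have $D+\ell\lesssim n^{-2\alpha/3}$. The last term of Lemma 4.2 therefore integrates to $O(n^{-4\alpha/3}\log N)$. Using (2.5), we find for all $t'\le t\wedge T_*$ that
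$$
|\langle\nu_{t'},f_{t'}\rangle|\lesssim n^{-\alpha}+\int_0^{t'}(t'-u)^{-\beta}D(u)\,du .
$$

Now let $t'\le T_*$ and $z'\in\mathbb T^d$ be arbitrary. Choose $t\in\mathcal T\cap[t',t'+N^{-4}]$, and a point $z\in\mathcal Z$ nearest to $z'$. Then
$$
\|f_{t'}-p_{\ell^2}(\cdot-z')\|_\infty\lesssim N^{-4}\ell^{-d-2}\le N^{-1}.
$$
Taking the supremum over $z'$ gives
$$
D(t')\lesssim n^{-\alpha}+\int_0^{t'}(t'-u)^{-\beta}D(u)\,du,\qquad t'\le T_* .
$$
Since $\beta<1$, the Gronwall inequality with a weakly singular kernel [11, Lemma 7.1.1] yields $D\le Cn^{-\alpha}$ on $[0,T_*]$.

By (3.9), we also have $\max_zE_z\le CY^2/n$ on $[0,T_*]$. For large $N$, both quantities are strictly below the thresholds that define $T_*$. They are continuous in time, so $T_*=T$. This proves (2.2). ∎

**Proof of Corollary 2.3.** For (i), apply (3.3) to smooth $1$-Lipschitz functions to get the bound on $\mathbb W_1$. For a ball $\mathsf B$, squeeze its indicator between two smooth functions that differ from it only within distance $\ell$ of $\partial\mathsf B$. Their gradients are bounded by the tempered function
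$$C\ell^{-1}\big(1+\operatorname{dist}(x,\partial\mathsf B)/\ell\big)^{-d-1},$$
whose integral is $O(r^{d-1})$. Now apply (3.3) again.

For (ii), the variables $p_{\ell^2}(X_i(0)-z)$ are bounded by $C\ell^{-d}$ and have variance $O(\ell^{-d})$. Bernstein's inequality on the grid $\mathcal Z$ gives the second condition in (2.1) with overwhelming probability.

The probability that some pair is closer than $N^{-2/d-\gamma/(4d)}$ is $O(N^{-\gamma/4})$. Hence $\mathcal E_N\lesssim N^{(2s/d-1)_++\gamma/4}$ with probability tending to one. On this event, the first condition in (2.1) holds with $\gamma/2$ in place of $\gamma$. Apply part (i) conditionally on the initial data.

For exchangeable particles, convergence of the empirical measure to a deterministic limit implies convergence of the marginals to its tensor powers [22, Proposition 2.2]. ∎

## Appendix A. Estimates for the friction matrix

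**Lemma A.1.** *Let $W$ be a weight, let $|\xi_i|\lesssim W_i$, and write $|v|_\infty=\max_j|v_j|$.*

(a) *If $\mathsf A\in\mathfrak M(W)$, then*
$$\sum_j(|\mathsf A_{ij}|+|\mathsf A_{ji}|)\lesssim W_i,\qquad|(\mathsf Av)_i|\lesssim W_i|v|_\infty,\qquad|v\cdot\mathsf Av|\lesssim\sum_iW_i|v_i|^2 .$$
*The class $\mathfrak M(W)$ is stable under transposition, and under multiplication on either side by $\mathfrak M(1)$. If $\mathsf A\in\mathfrak M(1)$, then $|(\mathsf A\xi)_i|\lesssim W_i$.*

(b) *We have $\Gamma,\Gamma^{-1}\in\mathfrak M(1)$ and $D_x\Gamma[v]\in\mathfrak M(|v|_\infty)$, and*
$$(\Gamma^{-1})_{ij}=\theta_\mu(x_i)\mathbf 1_{i=j}I_d+O(1/N).$$
*Moreover $\mathsf C(\xi)\in\mathfrak M(W)$. Its derivative in $x$ in the direction $v$, with $\xi$ held fixed, lies in $\mathfrak M(|v|_\infty W)$.*

(c) *For symmetric $\mathsf A\in\mathfrak M(W)$, the equation $\Gamma\mathsf M+\mathsf M\Gamma=\mathsf A$ has a unique solution. It is symmetric, belongs to $\mathfrak M(W)$, and satisfies $2\operatorname{tr}\mathsf M=\operatorname{tr}(\mathsf A\Gamma^{-1})$.*

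*Proof.* (a) The row and column sums are $O(W_i+N^{-1}\sum_jW_j)=O(W_i)$. The two estimates involving $v$ follow, using $2|v_i||v_j|\le|v_i|^2+|v_j|^2$ for the second. If $\mathsf A'\in\mathfrak M(1)$, then
$$
|(\mathsf A'\mathsf A)_{ij}|\lesssim|\mathsf A_{ij}|+\frac1N\sum_l|\mathsf A_{lj}|\lesssim|\mathsf A_{ij}|+\frac{W_j}N .
$$
Products on the right are handled by transposition. The last claim is immediate from the definition of a weight.

(b) The matrix $\Gamma-I$ is a graph Laplacian with rates at most $\|\phi\|_\infty/N$. Thus $e^{-u(\Gamma-I)}$ is symmetric and stochastic, and its off-diagonal entries are at most $u\|\phi\|_\infty/N$. Hence
$$e^{-u\Gamma}\in\mathfrak M\big((1+u)e^{-u}\big).\tag{A.1}$$
It follows that $\Gamma^{-1}=\int_0^\infty e^{-u\Gamma}du$ lies in $\mathfrak M(1)$, and has nonnegative entries and column sums equal to $1$. The expansion of $\Gamma^{-1}$ then follows from
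$$
\lambda_\mu(x_i)(\Gamma^{-1})_{ij}=\mathbf 1_{i=j}I_d+\frac1N\sum_l\phi(x_{il})(\Gamma^{-1})_{lj}.
$$
The remaining claims can be read off from
$$
(\mathsf C(\xi)v)_i=\big((D_x\Gamma[v])\xi\big)_i=\frac1N\sum_j\big(\nabla\phi(x_{ij})\cdot(v_i-v_j)\big)(\xi_i-\xi_j).
$$

(c) Since $\Gamma\ge I$, the unique solution is $\mathsf M=\int_0^\infty e^{-u\Gamma}\mathsf Ae^{-u\Gamma}du$. It lies in $\mathfrak M(W)$ by (a) and (A.1). For the trace identity, multiply the equation by $\Gamma^{-1}$ and take the trace. ∎

## Appendix B. Global solutions of the limiting equation

**Proof of Theorem 2.1.** Take $\sigma=\sqrt2$, and write $\theta=\theta_\rho$ and $k*\rho=-K*\nabla\rho$. Set
$$
S=\rho\,k*\rho-\nabla(\theta\rho),\qquad\mathcal I(\rho)=\iint|x-x'|^{-s}\rho(dx)\rho(dx').
$$
The flux equation in (1.2) reads $\lambda_\rho J=S+\rho\,\phi*J$. The map $J'\mapsto\rho\,\phi*(\theta J')$ has norm less than $1$ on $L^1$, so $J$ is uniquely determined. Since $\phi$ is even,
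$$
\int J\cdot h=\int S\cdot A_\rho^{-1}h.\tag{B.1}
$$
Taking $h=\nabla f$ and symmetrizing the force gives (2.3). Taking $h=\phi(x-\cdot)e$ for a unit vector $e$ shows in the same way that $v=\theta\,\phi*J$ satisfies $\|v\|_{C^j}\le C_j(1+\mathcal I(\rho))$. Equation (1.2) becomes
$$
\partial_t\rho=\operatorname{div}(\theta^2\nabla\rho-\rho b),\qquad b=\theta\,k*\rho-\theta\nabla\theta+v.\tag{B.2}
$$
The coefficient $\theta$ is smooth and bounded below, uniformly over all probability densities.

*Step 1: local existence and continuation.* The kernel $k$ is odd and $|k|\lesssim|x|^{-s-1}$. Its $j$-th Littlewood–Paley block therefore has $L^1$ norm at most
$$C\int|x|^{-s-1}\min(1,2^j|x|)\,dx\lesssim2^{j\vartheta}.$$
Thus convolution with $k$ maps $H^{m+\vartheta}$ to $H^m$, and $L^\infty$ to $B^{-\vartheta}_{\infty,\infty}$.

Fix an integer $m>d/2+2$, and let $\mathcal X_m=L^\infty(0,T_0;H^m)\cap L^2(0,T_0;H^{m+1})$. Given a curve $\tilde\rho\in\mathcal X_m$ of probability densities, solve the linear equation (B.2) with $\theta$ and $b$ computed from $\tilde\rho$. The solution is again a curve of probability densities, and
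$$
\frac d{dt}\|\rho\|_{H^m}^2+c\|\rho\|_{H^{m+1}}^2\le C(1+\|b\|_{H^m}^2)\|\rho\|_{H^m}^2 .
$$
For $\tilde\rho$ in a ball of $\mathcal X_m$, interpolation gives $\int_0^{T_0}\|b\|_{H^m}^2\lesssim T_0^{1-\vartheta}$. So $\tilde\rho\mapsto\rho$ preserves a large ball when $T_0$ is small.

On this ball, $\theta\in C^1$ and $v\in L^\infty$ are Lipschitz functions of $\tilde\rho\in L^2$. The $L^2$ estimate for differences then shows that the map is a contraction in $\mathcal X_0$, with constant $O(T_0^{(1-\vartheta)/2})$. This proves local existence and uniqueness.

The paraproduct and remainder estimates [2, Section 2.8] give
$$
\|\rho\,k*\rho\|_{H^m}\lesssim\|\rho\|_\infty\|k*\rho\|_{H^m}+\|k*\rho\|_{B^{-\vartheta}_{\infty,\infty}}\|\rho\|_{H^{m+\vartheta}}\lesssim\|\rho\|_\infty\|\rho\|_{H^{m+\vartheta}} .
$$
Since $\vartheta<1$, this term is absorbed by the dissipation and a multiple of $\|\rho\|_{H^m}$. Hence all $H^m$ norms stay finite as long as $M(t)=\|\rho_t\|_\infty$ stays bounded.

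*Step 2: the maximum.* Evaluate (B.2) at a maximum point $x$ of $\rho_t$. For almost every $t$,
$$
M'\le M\big[C(1+\mathcal I(\rho))-\operatorname{div}(\theta\,k*\rho)(x)\big].\tag{B.3}
$$
Note that $M\ge1$ and $\mathcal I(\rho)\lesssim M^{s/d}$. Away from the origin, $\operatorname{div}k=c_K(d-2-s)|x|^{-s-2}+O(1)$.

Suppose first that $s>d-2$. The function $\eta=M-\rho\ge0$ vanishes to second order at $x$. Integration by parts gives
$$
\begin{aligned}
-\operatorname{div}(\theta\,k*\rho)(x)&=\int\big[\theta(x)\operatorname{div}k(x-x')+\nabla\theta(x)\cdot k(x-x')\big]\eta(x')\,dx'\\
&\le CM-c\int|x-x'|^{-s-2}\eta(x')\,dx' .
\end{aligned}
$$
For large $M$, the ball of volume $4/M$ centred at $x$ carries $\eta$-mass at least $3$. The last integral is then at least $cM^{(s+2)/d}$. Since $(s+2)/d>1$, (B.3) shows that $M$ is bounded.

If $s=d-2$, then $\operatorname{div}k$ is a positive multiple of the Dirac mass plus a smooth function. The bracket in (B.3) is at most $CM^{(d-1)/d}-cM$, and again $M$ is bounded.

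If $s<d-2$, then $\theta(x)\operatorname{div}k+\nabla\theta(x)\cdot k\ge-C$. Hence $-\operatorname{div}(\theta\,k*\rho)\le C$ everywhere, and it remains to bound $\mathcal I(\rho)$. Put $\psi=A_\rho^{-1}(k*\rho)$. The operator $A_\rho$ is symmetric on $L^2(\rho)$, with $1\le A_\rho\le1+2\|\phi\|_\infty$. By (B.1) and Lemma 3.1,
$$
\begin{aligned}
\frac12\frac d{dt}\langle\rho,K*\rho\rangle&=-\langle\rho,\psi\cdot k*\rho\rangle-\langle\rho,\theta\operatorname{div}\psi\rangle\\
&\le-c\|k*\rho\|_{L^2(\rho)}^2+C\|k*\rho\|_{L^2(\rho)}+C\le C .
\end{aligned}
$$
So $\mathcal I(\rho_t)\lesssim1+t$, and (B.3) bounds $M$ on every finite interval.

In all three cases the solution is global. ∎
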